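# Mixing for the 2D Navier–Stokes equations with general degenerate Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Mattingly proved that the 2D Navier–Stokes equations forced by Brownian noise in four Fourier modes are uniquely ergodic at every viscosity. For jump noise this was known only for subordinated Brownian motions with exponential moments, and without a rate. We prove it for every integrable Lévy process that has a Gaussian part or infinitely many jumps in each forced direction and can stay near zero. The Lévy measure may be purely atomic. Mixing is polynomial under a polynomial moment and exponential under an exponential moment. The conclusion is stable under perturbation of the noise, which gives exponential mixing for a Poisson kick force with only eight possible kicks. The proof freezes the jump sizes and moves the jump times.

## 1. Introduction

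Let $H$ be the space of mean-zero functions in $L^2(\mathbb T^2)$, where $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, with norm $\|\cdot\|$. Fix a viscosity $\nu>0$ and a finite-dimensional space $V\subset H$ of smooth functions. On $V$ we write $|z|=\|z\|$. We study the vorticity equation
$$dw=F(w)\,dt+dL_t,\qquad F(w)=\nu\Delta w+B(w,w),\tag{1}$$
where $B(f,g)=-\frac12(Kf\cdot\nabla g+Kg\cdot\nabla f)$ and $K=\nabla^\perp\Delta^{-1}$. The noise $L$ is a Lévy process in $V$ with triplet $(b,\Sigma,\Pi)$, relative to the truncation $|z|\le1$. Let $P_t(w,\cdot)$ be the transition probabilities. The problem is to prove unique ergodicity and mixing for a small space $V$ that does not depend on $\nu$.

### Previous results

- For Brownian $L$, Hairer and Mattingly proved uniqueness [HM1] and exponential mixing [HM2]. Kuksin, Nersesyan and Shirikyan [KNS] proved exponential mixing for bounded forces given by random Haar series.
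- For jump noise, the best result is that of Peng, Zhai and Zhang [PZZ]. They prove uniqueness, without a rate, when $L_t=W_{S_t}$ for a Brownian motion $W$ and an infinite-activity subordinator $S$ with an exponential moment. They condition on $S$ and use Gaussian Malliavin calculus. The later works [A1, A2, ZH] keep the subordinated structure.
- For cylindrical stable noise, Dong, Xu and Zhang [DXZ] proved existence of invariant measures.
- For compound Poisson forcing, mixing is known for PDEs with non-degenerate kicks [N, KS], and for finite-dimensional systems with degenerate kicks that have a density [NR].

### Results

Let $E_\Pi$ be the smallest subspace of $V$ with $\Pi(V\setminus E_\Pi)<\infty$, and put
$$E(L)=\operatorname{Ran}\Sigma+E_\Pi .$$
Thus $E(L)=V$ exactly when no nonzero linear functional of $L$ is a compound Poisson process (possibly zero) plus a drift.

For a subspace $E\subset V$, put $G_0=E$ and $G_{n+1}=\operatorname{span}B(E,G_n)$. Call $E$ *saturating* if $\sum_{n\ge1}G_n$ is dense in $H$. The sets of modes allowed in [HM1, PZZ] span saturating spaces (Section 8). An example is the span of
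$$e_1=\sin x_1,\quad e_2=\cos x_1,\quad e_3=\sin(x_1+x_2),\quad e_4=\cos(x_1+x_2).$$

Our hypotheses are:

- **(S)** $E(L)$ is saturating.
- **(M)** $\mathbb E|L_1|<\infty$.
- **(Z)** $\mathbb P(\sup_{t\le1}|L_t|<\eta)>0$ for every $\eta>0$.

Condition (Z) holds for every symmetric Lévy process, and for every finite-variation Lévy process that is the sum of its jumps. Indeed, with positive probability the Brownian part is small and no jump exceeds $\delta$. The remaining part is independent of these and tends to zero uniformly in probability as $\delta\to0$.

Call a function $r(t)\to0$ an *admissible rate* for $L$ if

- $r(t)=O(t^{1-p})$ whenever $p>1$ and $\mathbb E|L_1|^p<\infty$;
- $r(t)=O(e^{-ct})$ for some $c>0$ whenever $\mathbb Ee^{\gamma|L_1|}<\infty$ for some $\gamma>0$.

Let $\mathsf d$ be the bounded Lipschitz distance between probability measures on $H$. We say that $L$ is *mixing* if (1) has a unique invariant probability measure $\mu$ and, for some admissible rate $r$,
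$$\mathsf d(P_t(w,\cdot),\mu)\le r(t)\qquad\text{for all }w\in H\text{ and }t\ge4+4\nu^{-1}\log^+\|w\|.$$

**Theorem A.** For every $\nu>0$, every Lévy process satisfying (S), (M) and (Z) is mixing.

**Theorem B.** Let $L$ satisfy (S). Let $L^n$ be Lévy processes in $V$ that satisfy (Z), with $L^n_1\to L_1$ in law and $\sup_n\int_{|z|>1}|z|\,\Pi^n(dz)<\infty$. Then $L^n$ is mixing for all large $n$.

Take $V=\operatorname{span}(e_1,\dots,e_4)$ and any $\nu>0$. To our knowledge, each of the following consequences is new.

1. For symmetric $\alpha$-stable noise with $1<\alpha<2$, isotropic or with independent coordinates, the invariant measure is unique. The mixing rate is $O(t^{1-\alpha+\delta})$ for every $\delta>0$.
2. The noises of [PZZ] are exponentially mixing.
3. The process that is the sum of its jumps, with the one-sided atomic measure $\Pi=\sum_{i\le4}\sum_{n\ge1}\delta_{e_i/n!}$, is exponentially mixing.
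4. Let each of the eight kicks $\pm\varepsilon e_i$ arrive independently at Poisson rate $\varepsilon^{-2}$. For $\varepsilon<\varepsilon_0(\nu)$ this force is exponentially mixing, by Theorem B with a Brownian limit. Its energy input does not depend on $\varepsilon$.

We do not treat noise with infinite mean, or compound Poisson noise of an arbitrary fixed rate.

### Method

The key idea comes from Simon's work [Si] on the absolute continuity of Ornstein–Uhlenbeck processes. One conditions on everything except finitely many jump times. These times have a density whatever $\Pi$ is, so one can differentiate along them. Condition (S) is a nonlinear version of Simon's exhaustion property. Variation of jump times also appears in [DLS], and Kulik [Ku] used it for the ergodicity of finite-dimensional equations.

We show that the derivatives along jump times, together with those along Gaussian coordinates, almost surely span a dense subspace of $H$. We then move finitely many of these variables in a measure-preserving way to bring two nearby solutions much closer.

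The use of a dense range to cancel a compact linearisation goes back to [HM1, KNS]; see [A3] for a recent Gaussian version. Reading off brackets from the discontinuities of the force is in the spirit of [KNS, PZZ]. To reach first moments we use an $L^{4/3}$ stability estimate whose exponent is linear in the solution.

## 2. Estimates on the flow

Constants may depend on $\nu$ and $V$. Write $\|f\|_k=\|(-\Delta)^{k/2}f\|$ for the norm of $H^k$, so that $\|f\|\le\|f\|_1$. We have $DF(y)=\nu\Delta+2B(y,\cdot)$ and the standard relations
$$\langle F(w),w\rangle=-\nu\|w\|_1^2,\qquad \|B(y,g)\|_{-1}\le C\|y\|_1\|g\|,\qquad \|B(y,g)\|\le C\|y\|_1\|g\|_1.\tag{2}$$

A *path* is a càdlàg map $\ell:[0,T]\to V$ with $\ell_0=0$. The solution with data $(w_0,\ell)$ is $w=v+\ell$, where $\dot v=F(v+\ell)$ and $v_0=w_0$. We use the following classical facts (see [KS, Ch. 2]).

**(P1)** There is a unique $v\in C([0,T];H)\cap L^2(0,T;H^1)$. Its norms in these spaces, and in $L^\infty(\delta,T;H^k)$ for $\delta>0$, are bounded in terms of $\|w_0\|$, $\sup|\ell|$, $T$, $\delta$ and $k$. By the equation, $v$ is therefore locally Lipschitz on $(0,T]$ in every $H^k$. Also,
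$$\tfrac d{dt}\|v\|^2+2\nu\|v\|_1^2\le C(|\ell|+|\ell|^2)(1+\|v\|^2).\tag{3}$$

**(P2)** For $y\in L^2(0,1;H^1)$, the equation $\dot\rho=DF(y)\rho+f$ has a unique solution in $C([0,1];H)\cap L^2(0,1;H^1)$. Its norm is at most $C(\|\rho_0\|+\|f\|_{L^2H^{-1}})$, with $C$ depending only on a bound for $\|y\|_{L^2H^1}$.

Let $J^y_{s,t}$ be the propagator in (P2). By (2) and (P2), on bounded sets of $L^2H^1$,
$$\sup_{s}\|J^y_{s,1}-J^{y'}_{s,1}\|_{H\to H}\le C\|y-y'\|_{L^2H^1}.\tag{4}$$
For smooth $y$, the operator $J^y_{0,1}$ maps $H$ boundedly into $H^1$. By (4), it is compact on $H$ for every $y$.

Along a solution $w$ we write $J_s=J^w_{s,1}$. Duhamel's formula for the constant function $g\in H^2$ gives
$$J_tg=g+\int_t^1J_s\,DF(w_s)g\,ds.\tag{5}$$
In particular, $t\mapsto J_t$ is strongly continuous on $H$.

**Lemma 1.** Let $w,w'$ have data $(w_0,\ell)$ and $(w_0',\ell')$ on $[0,1]$. Put $\eta=\ell'-\ell$, $\rho=v'-v$ and $y=w+\eta+\rho/2$. Then
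$$\rho_1=J^y_{0,1}(w_0'-w_0)+\int_0^1J^y_{s,1}\,[F(w_s+\eta_s)-F(w_s)]\,ds.\tag{6}$$
If $w_0'\to w_0$ and $\ell'\to\ell$ boundedly and almost everywhere, then $v'\to v$ in $C([0,1];H)\cap L^2H^1$ and in every $C([\delta,1];H^k)$.

*Proof.* Since $F$ is quadratic, $\dot\rho=DF(y)\rho+F(w+\eta)-F(w)$. This gives (6). For bounded $\eta$, the forcing term has $H$-norm at most $C(1+\|w_s\|_1)|\eta_s|$, which tends to zero in $L^2(0,1)$. Apply (P2), and interpolate with the bounds in (P1). ∎

**Lemma 2.** If $w,w'$ are driven by the same path, then
$$\|w_t'-w_t\|\le e^{CY}\|w_0'-w_0\|\quad(0\le t\le T\le 2),\qquad Y=\Big(\int_0^T\|w_s\|_1^2\,ds\Big)^{1/2}.$$
The constant $C$ does not depend on the solutions.

*Proof.* The difference $\rho=w'-w$ solves
$$\partial_t\rho+Kw'\cdot\nabla\rho-\nu\Delta\rho=-K\rho\cdot\nabla w.$$
Advection–diffusion by a divergence-free field does not increase the $L^{4/3}$ norm. Moreover, $\|K\rho\|_{L^4}\le C\|\rho\|_{L^{4/3}}$ by the Hardy–Littlewood–Sobolev inequality. Hölder's inequality therefore gives
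$$\|\rho_t\|_{L^{4/3}}\le\|\rho_0\|_{L^{4/3}}+C\int_0^t\|w_s\|_1\|\rho_s\|_{L^{4/3}}\,ds.$$
By Gronwall's lemma, $\|\rho_t\|_{L^{4/3}}\le Ce^{CY}\|\rho_0\|$. Next,
$$\tfrac d{dt}\|\rho\|^2+2\nu\|\rho\|_1^2\le2\|K\rho\|_{L^4}\|w\|_1\|\rho\|_{L^4}\le2\nu\|\rho\|_1^2+C\|\rho\|_{L^{4/3}}^2\|w\|_1^2.$$
Hence $\|\rho_t\|^2\le(1+CY^2e^{CY})\|\rho_0\|^2\le e^{C'Y}\|\rho_0\|^2$. ∎

Define the *size* of $L$ by
$$\mathfrak s(L)=|b|+\operatorname{tr}\Sigma+\int(|z|\wedge|z|^2)\,\Pi(dz).$$
It is finite exactly when (M) holds. Call a random variable $\Theta\ge0$ *admissible* if it is integrable, has a finite $p$-th moment whenever $|L_1|$ has one, and has some finite exponential moment whenever $|L_1|$ has one.

**Lemma 3.** Assume (M). There are a constant $c_0$, a measurable functional $\Xi=\Xi(w_0,L|_{[0,2]})\ge0$ and an admissible $\Theta$ such that
$$\|w_2\|\le e^{-\nu}\|w_0\|+\Xi,\qquad\sup_{t\le2}\|w_t\|\le\|w_0\|+\Xi,\tag{7}$$
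$$\sup_{t\le2}\|w_t'-w_t\|\le e^{c_0(\|w_0\|+\Xi)}\|w_0'-w_0\|\tag{8}$$
for every solution $w'$ with the same noise, and $\mathbb P(\Xi>x)\le\mathbb P(\Theta>x)$ for all $w_0$ and $x$. The constant $c_0$ does not depend on $L$, and $\mathbb E\Theta$ is bounded in terms of $\mathfrak s(L)$.

*Proof.* Put
$$Z_t=\Big(1+e^{\nu t}\|w_t\|^2+\nu\int_0^te^{\nu s}\|w_s\|_1^2\,ds\Big)^{1/2},\qquad\Xi=\sup_{t\le2}Z_t-\|w_0\|.$$
Then (7) is immediate, and (8) follows from Lemma 2.

Write $L_t=bt+M_t+\sum_{s\le t}\Delta L_s1_{|\Delta L_s|>1}$, where $M$ is a martingale with jumps bounded by $1$. Let $w^V$ be the orthogonal projection of $w$ onto $V$. Then $Z_t=(c_t+e^{\nu t}|w_t^V|^2)^{1/2}$, where $c_t\ge1$ is adapted and absolutely continuous. So the finite-dimensional Itô formula applies.

As a function of $w^V$, this expression has gradient at most $e^\nu$ and Hessian at most $e^{2\nu}$. By (2), the terms in Itô's formula that do not come from $L$ add up to
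$$(2Z_t)^{-1}\nu e^{\nu t}\big(\|w_t\|^2-\|w_t\|_1^2\big)\,dt\le0.$$
Therefore
$$\Xi\le1+\sup_{t\le2}|N_t|+C(|b|+[M]_2)+C\mathcal J,\qquad\mathcal J=\sum_{s\le2}|\Delta L_s|1_{|\Delta L_s|>1},$$
where $N=\int\langle h,dM\rangle$ for a predictable $h$ with $|h|\le e^\nu$.

The martingale $N$ has bounded jumps, and $\langle N\rangle_2\le C\mathfrak s(L)$. The scalar quadratic variation $[M]$ is a subordinator with bounded jumps. Hence all exponential moments of $\sup|N|$ and $[M]_2$ are bounded in terms of $\mathfrak s(L)$. It follows that
$$\mathbb P(\Xi>x)\le\min\big\{1,\;C_{\mathfrak s(L)}e^{-x/2}+\mathbb P(2C\mathcal J>x)\big\}.$$
Take the right side as the tail of $\Theta$. It is admissible by the moment criterion for Lévy processes [Sa, Theorem 25.3]. ∎

## 3. Differentiating along the jump times

We realise $L$ on $[0,1]$ as follows. Let $(z_j)$ list the points of a Poisson process of intensity $\Pi$, padded with zeros if there are finitely many. Give $z_j$ an independent uniform time $\tau_j\in(0,1)$. Write $\Sigma=\sum_i\sigma_i\otimes\sigma_i$, and expand the Brownian part as
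$$W_t=tW_1+\sum_{i}\sum_{n\ge1}\mathsf q(\upsilon_{i,n})\frac{\sqrt2\sin\pi nt}{\pi n}\,\sigma_i.$$
Here $\mathsf q$ is the standard normal quantile function and the $\upsilon_{i,n}$ are independent uniform variables.

Merge the $\tau_j$ and the $\upsilon_{i,n}$ into one sequence $\theta_1,\theta_2,\dots$, and relabel the sizes accordingly. For every $m$,
$$L_t=\lambda_t+\sum_{j\le m}\ell_j(\theta_j,t).\tag{9}$$
For a *jump coordinate*, $\ell_j(\theta_j,t)=z_j1_{t\ge\theta_j}$. For a *Gaussian coordinate*, $\ell_j(\theta_j,t)=\mathsf q(\theta_j)g_j(t)$, where $g_j$ is one of the sine modes above, so $g_j(1)=0$.

The vector $\theta=(\theta_1,\dots,\theta_m)$ is uniform on $(0,1)^m$ and independent of $\zeta=(\lambda,(z_j))$. For fixed $\zeta$, let $S(x,\theta)$ be the solution at time $1$ with initial value $x$ and path (9). By Lemma 1, $S$ is continuous on $H\times(0,1)^m$.

Given the initial value and the noise, define
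$$a_j=\begin{cases}J_{\theta_j}\,[F(w_{\theta_j-})-F(w_{\theta_j})]&\text{for a jump coordinate,}\\[3pt] \mathsf q'(\theta_j)\displaystyle\int_0^1J_s\,DF(w_s)g_j(s)\,ds&\text{for a Gaussian coordinate,}\end{cases}$$
and put $A_mh=\sum_{j\le m}h_ja_j$ for $h\in\mathbb R^m$.

**Lemma 4.** Fix $\zeta$ and $\bar x\in H$. Suppose that the jump coordinates of $\bar\theta\in(0,1)^m$ are distinct continuity points of $\lambda$, which is true for almost every $\bar\theta$. As $(x,\theta)$ and $(x',\theta')$ both tend to $(\bar x,\bar\theta)$,
$$S(x',\theta')-S(x,\theta)=J_0(x'-x)+A_m(\theta'-\theta)+o\big(\|x'-x\|+|\theta'-\theta|\big),$$
where $J_0$ and $A_m$ are evaluated at $(\bar x,\bar\theta)$.

*Proof.* Let $w,w',\bar w$ be the three solutions. Since $\eta_1=0$, the left side equals $\rho_1$ in (6). By Lemma 1, $y\to\bar w$ in $L^2H^1$. By (4), $J^y_{s,1}\to J_s$ in norm, uniformly in $s$. This handles the first term of (6).

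Split $\eta=\eta^J+\eta^G$ into its jump and Gaussian parts. Then
$$F(w+\eta)-F(w)=[F(w+\eta^J)-F(w)]+DF(w+\eta^J+\eta^G/2)\,\eta^G.$$
In the second summand, the argument of $DF$ tends to $\bar w$ in $L^2H^1$, and $\eta^G=\sum(\mathsf q(\theta_j')-\mathsf q(\theta_j))g_j$. This gives the Gaussian terms of $A_m(\theta'-\theta)$, up to $o(|\theta'-\theta|)$.

The first summand is supported on the intervals between $\theta_j$ and $\theta_j'$, for jump coordinates $j$. These intervals are eventually disjoint.

- If $\theta_j<\theta_j'$, then on the $j$-th interval $\eta^J=-z_j$, and $w_s\to\bar w_{\bar\theta_j}$ uniformly in $H^2$.
- If $\theta_j'<\theta_j$, then on that interval $\eta^J=z_j$, and $w_s\to\bar w_{\bar\theta_j-}$ uniformly in $H^2$.

In both cases, the strong continuity of $J_s$ shows that the interval contributes $(\theta_j'-\theta_j)a_j+o(|\theta'_j-\theta_j|)$. ∎

Let $\mathcal R$ be the closed span of all the $a_j$, and let $P_{\mathcal R}$ be the orthogonal projection onto it. For an initial value $x$, define the *defect*
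$$\kappa(x,L)=\|(I-P_{\mathcal R})J_0\|=\inf_m\ \inf_{Q\in\mathcal L(H,\mathbb R^m)}\|J_0+A_mQ\|.\tag{10}$$
The second equality holds because $J_0$ is compact and the projections onto $\operatorname{Ran}A_m$ converge strongly to $P_{\mathcal R}$. The infimum may be taken over countable dense sets, so $\kappa$ is measurable.

For $\phi\in H$ and smooth $g\in H$, put
$$\phi_t=J_t^*\phi,\qquad h_g(t)=\langle\phi_t,DF(w_t)g\rangle.$$
The function $h_g$ is right-continuous and square integrable on $(0,1)$. Note that $F(w)-F(w-z)=DF(w)z-B(z,z)$, and that the sines are complete in $L^2(0,1)$. Hence $\phi\perp\mathcal R$ if and only if both of the following hold:
$$h_z(\tau)=\langle\phi_\tau,B(z,z)\rangle\quad\text{at every jump time }\tau\in(0,1),\text{ with }z=\Delta L_\tau,\tag{11}$$
$$h_\sigma\equiv0\quad\text{for every }\sigma\in\operatorname{Ran}\Sigma.\tag{12}$$

## 4. The derivatives span a dense subspace

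The process $\phi_t$ is not adapted. We therefore need statements whose null sets do not depend on the test function.

**Lemma 5.** Let $\gamma$ be a Borel map from $V$ to a Euclidean space $X$. Let $X_\infty$ be the smallest subspace with $\Pi(\gamma\notin X_\infty)<\infty$. Almost surely the following holds. If $\psi:(0,1)\to X$ is right-continuous and $\langle\psi(\tau),\gamma(\Delta L_\tau)\rangle=0$ at every jump time, then $\psi(t)\perp X_\infty$ for all $t$.

*Proof.* We construct a deterministic orthonormal basis $u_1,u_2,\dots$ of $X_\infty$. Suppose that $X_i=\operatorname{span}(u_1,\dots,u_i)$ is a proper subspace of $X_\infty$, with $X_0=\{0\}$. By minimality, the set $\{z:\gamma(z)\in X_\infty\setminus X_i\}$ has infinite $\Pi$-measure. For $z$ in this set, let $n_i(z)$ be the normalised projection of $\gamma(z)$ onto $X_\infty\cap X_i^\perp$. By compactness of the sphere, there is a unit vector $u_{i+1}\in X_\infty\cap X_i^\perp$ such that
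$$\Pi\big(|n_i-u_{i+1}|<1/k\big)=\infty\quad\text{for every }k.$$
Almost surely, for all $i$ and $k$, every rational interval contains a jump $z$ with $|n_i(z)-u_{i+1}|<1/k$.

Work on this event, and assume inductively that $\psi\perp X_i$ everywhere. Given $t$, choose jump times $\tau_k\downarrow t$ with $n_i(\Delta L_{\tau_k})\to u_{i+1}$. Then $\langle\psi(\tau_k),n_i(\Delta L_{\tau_k})\rangle=0$. In the limit, $\psi(t)\perp u_{i+1}$. ∎

**Lemma 6.** Almost surely the following holds. If $\psi:(0,1)\to V$ and $t\mapsto\langle\psi(t),L_t\rangle$ are both locally Lipschitz, then $\psi(t)\perp E(L)$ for all $t$.

*Proof.* Continuity gives $\langle\psi(\tau),\Delta L_\tau\rangle=0$ at every jump. By Lemma 5, $\psi\perp E_\Pi$.

The two Lipschitz assumptions give $\langle\psi(t),L_{t+s}-L_t\rangle=O(s)$ as $s\downarrow0$. The projection of $L-W$ onto $E_\Pi^\perp$ is a compound Poisson process with drift, so its increments are also $O(s)$. Thus
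$$\langle\psi(t),W_{t+s}-W_t\rangle=O(s).$$
By scaling and Blumenthal's zero–one law, almost surely, for every rational $t$, every point of $\operatorname{Ran}\Sigma$ is a limit point of $(W_{t+s}-W_t)/\sqrt s$. So $\psi(t)\perp\operatorname{Ran}\Sigma$ for rational $t$, and by continuity for all $t$. ∎

**Proposition 7.** Assume (S). Almost surely, $\mathcal R=H$ for every initial value. In particular, $\kappa=0$.

*Proof.* Let $\phi\perp\mathcal R$. By (5) and (P1), $\phi_t$ is locally Lipschitz on $(0,1]$ with values in $H^{-2}$. For smooth $g$,
$$\langle\phi_t,g\rangle=\langle\phi,g\rangle+\int_t^1h_g(s)\,ds.\tag{13}$$
Call a smooth $g$ *tame* if $h_g$ is locally Lipschitz on $(0,1)$. The tame functions form a linear space.

*Every $e\in E(L)$ is tame.* For $e\in\operatorname{Ran}\Sigma$ this is (12). For $E_\Pi$, apply Lemma 5 with
$$X=V\times\operatorname{span}B(V,V),\qquad\gamma(z)=(z,B(z,z)),\qquad\langle\psi(t),(e,q)\rangle=h_e(t)-\langle\phi_t,q\rangle.$$
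Its hypothesis is (11). The projection of $X_\infty$ onto $V$ has a complement of finite $\Pi$-measure, so it contains $E_\Pi$. Hence for each $e\in E_\Pi$ there is a smooth $q$ with $h_e(t)=\langle\phi_t,q\rangle$ for all $t$. So $e$ is tame.

*If $g$ is tame and $e\in E(L)$, then $\langle\phi_t,B(e,g)\rangle\equiv0$ and $B(e,g)$ is tame.* Since $w=v+L$,
$$h_g(t)=\langle\phi_t,DF(v_t)g\rangle+2\langle\phi_t,B(L_t,g)\rangle.$$
The first term on the right is locally Lipschitz by (P1), so the second is too. Apply Lemma 6 to the function $\psi$ defined by $\langle\psi(t),z\rangle=\langle\phi_t,B(z,g)\rangle$. This gives $\langle\phi_t,B(e,g)\rangle\equiv0$. By (13) and right-continuity, $h_{B(e,g)}\equiv0$, so $B(e,g)$ is tame.

By induction, $\phi_t\perp G_n$ for all $n\ge1$ and $t\in(0,1)$. By (S), $\phi_t=0$. Letting $t\to1$ gives $\phi=0$. ∎

## 5. A coupling that moves the jump times

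**Proposition 8.** Suppose that $\mathbb P(\kappa(\bar x,L)<\varepsilon)>3/4$. Then there are $\varrho,C>0$ with the following property. For all $x,x'$ in the open ball of radius $\varrho$ about $\bar x$, there are a process $L'$ on $[0,1]$ with the law of $L$ and disjoint events $\Omega_s,\Omega_f$ such that:

1. $\mathbb P(\Omega_s)\ge1/2$ and $\mathbb P(\Omega_f)\le C\|x'-x\|$.
2. On $\Omega_s$, the solutions with data $(x,L)$ and $(x',L')$ satisfy $\|w_1'-w_1\|\le\varepsilon\|x'-x\|$.
3. Outside $\Omega_s\cup\Omega_f$, we have $L'=L$.

All these objects depend measurably on $(x,x')$.

*Proof.* By (10), there are $m$ and finitely many $Q_1,\dots,Q_N\in\mathcal L(H,\mathbb R^m)$ such that the event
$$\Omega_0=\Big\{\min_i\|J_0+A_mQ_i\|<\varepsilon\Big\}$$
has probability greater than $3/4$.

Divide $[0,1)^m$ into half-open cubes of side $1/k$. Given $\zeta$, call a cube $D$ *good* if there is an $i$ such that
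$$\big\|S\big(x',\vartheta+Q_i(x'-x)\big)-S(x,\vartheta)\big\|\le\varepsilon\|x'-x\|$$
whenever $\|x-\bar x\|<1/k$, $\|x'-\bar x\|<1/k$, and both $\vartheta$ and $\vartheta+Q_i(x'-x)$ lie in the interior of $D$. Let $Q_D$ be the first such $Q_i$. By continuity of $S$, the condition can be checked on a countable set, so it is measurable in $\zeta$.

By Lemma 4, almost surely on $\Omega_0$ the cube containing $\theta$ is good for all large $k$. Fix $k$ so that $\theta$ lies in a good cube with probability greater than $3/4$.

If $\theta$ lies in a good cube $D$, let $\theta'$ be $\theta+Q_D(x'-x)$, reduced modulo $k^{-1}\mathbb Z^m$ so that it lies in $D$. Otherwise let $\theta'=\theta$. For every $\zeta$, the map $\theta\mapsto\theta'$ preserves Lebesgue measure on each cube. Hence $(\theta',\zeta)$ has the law of $(\theta,\zeta)$. Define $L'$ by (9) with $\theta'$ in place of $\theta$.

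Let $\Omega_s$ be the event that $\theta$ lies in the interior of a good cube $D$ and $\theta+Q_D(x'-x)$ does too. Let $\Omega_f$ be the rest of the event that $\theta$ lies in a good cube. Then
$$\mathbb P(\Omega_f)\le km\max_i\|Q_i\|\,\|x'-x\|.$$
Choose $\varrho\le1/k$ so that this is at most $1/4$. ∎

## 6. A criterion for mixing

We need a standard martingale estimate.

**Lemma 9.** Let $\Theta$ be admissible and $\eta>0$. There is an admissible rate $r$ such that
$$\mathbb P\Big(\sum_{k\le n}\big(\xi_k-\mathbb E[\xi_k|\mathcal F_{k-1}]\big)>\eta n\Big)\le r(n)$$
for every adapted sequence satisfying $\mathbb P(|\xi_k|>x\,|\,\mathcal F_{k-1})\le\mathbb P(\Theta>x)$ for all $k$ and $x$.

*Proof.* Suppose that $\mathbb E\Theta^p<\infty$ with $p\ge1$. Replace $\xi_k$ by $\xi_k1_{|\xi_k|\le n}$. This changes each conditional mean by at most $\mathbb E[\Theta;\Theta>n]$, which is below $\eta/2$ for large $n$. The Burkholder–Rosenthal inequality with exponent $2p$ then bounds the probability by
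$$n\,\mathbb P(\Theta>n)+C\big(n^{-1}\mathbb E(\Theta\wedge n)^2\big)^p+Cn^{1-2p}\,\mathbb E(\Theta\wedge n)^{2p}.$$
This is $O(n^{1-p})$. For $p=1$ it is $o(1)$, by dominated convergence.

If $\Theta$ has an exponential moment, the centred increments have conditional Laplace transform at most $e^{Cs^2}$ for small $s$. Chernoff's bound gives exponential decay. ∎

**Proposition 10.** For every $\mathfrak s<\infty$ there are a compact set $\mathcal K\subset H$ and $\varepsilon>0$ with the following property. If $\mathfrak s(L)\le\mathfrak s$, if $L$ satisfies (Z), and if
$$\mathbb P(\kappa(x,L)<\varepsilon)>3/4\quad\text{for all }x\in\mathcal K,\tag{14}$$
then $L$ is mixing.

*Proof.* **Step 1: constants.** Let $m_*$ be the bound on $\mathbb E\Theta$ from Lemma 3. Put
$$a=e^{-\nu},\quad\beta=\frac{c_0+1}{1-a},\quad\beta'=\beta+c_0,\quad R=\beta'm_*+1,\quad\Lambda=4(\beta'm_*+2).$$
Since $\mathbb E\sup_{t\le1}|L_t|$ is bounded in terms of $\mathfrak s$, there is $M_0=M_0(\mathfrak s)$ with $\mathbb P(\sup_{t\le1}|L_t|\le M_0)\ge1/2$.

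By (P1) and Lemma 2, there are a compact set $\mathcal K$ and a constant $C_1$ such that $\|w_0\|\le R$ and $\sup_{t\le1}|L_t|\le M_0$ imply
$$w_1\in\mathcal K,\qquad\|w_1'-w_1\|\le C_1\|w_0'-w_0\|\tag{15}$$
for every solution $w'$ with the same noise. Set $\varepsilon=e^{-\Lambda}/C_1$. Both $\mathcal K$ and $\varepsilon$ depend only on $\mathfrak s$. From now on, constants may depend on $L$.

Apply Proposition 8 at each point of $\mathcal K$. Choose finitely many points $\bar x_i$, with radii $\varrho_i$, such that the open balls of radius $\varrho_i/2$ about them cover $\mathcal K$. Let $C_2$ be the largest of the corresponding constants $C$. Choose $u_*\ge0$ with
$$C_1e^{-u_*}\le\min_i\varrho_i/2,\qquad C_1C_2e^{-u_*}\le1,$$
and define
$$U(x,x')=\min\big\{0,\;u_*+\log\|x'-x\|+\beta\|x\|\big\}\in[-\infty,0].$$
When $U<0$, we have $\|x'-x\|\le e^{U-u_*}$.

**Step 2: the coupled chain.** Given $(x,x')$, we couple two solutions on $[0,2]$. On $[0,1]$ we use the same noise. On $[1,2]$ we also use the same noise increments, unless
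$$-\infty<U<0,\qquad\|x\|\le R,\qquad\sup_{t\le1}|L_t|\le M_0.$$
In that case (15) puts $w_1$ and $w_1'$ in the ball of radius $\varrho_i$ about some $\bar x_i$. We take the first such $i$ and use the coupling of Proposition 8 on $[1,2]$. Let $\Omega_s,\Omega_f$ be the resulting events, taken to be empty when that coupling is not used. Each of the two noises has the law of $L$ on $[0,2]$.

If $-\infty<U<0$ and $\|x\|\le R$, then $\mathbb P(\Omega_s)\ge1/4$ and $\mathbb P(\Omega_f)\le e^U$.

Define
$$\xi=\begin{cases}\beta'\Xi-\Lambda1_{\Omega_s}+|U|1_{\Omega_f}&\text{if }-\infty<U<0\text{ and }\|x\|\le R,\\ \beta'\Xi-R&\text{if }-\infty<U<0\text{ and }\|x\|>R,\\ -1&\text{if }U=-\infty,\\ 0&\text{if }U=0.\end{cases}$$
We claim that $U(w_2,w_2')\le U+\xi$. In the last two cases, and on $\Omega_f$, this is immediate. If the two noises agree, then by (7) and (8) the quantity $\log\|w'-w\|+\beta\|w\|$ increases by at most $\beta'\Xi-\|x\|$. On $\Omega_s$ it increases by at most $\beta\Xi-\Lambda$. This proves the claim.

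Since $|U|e^U\le1$, the choice of $R$ and $\Lambda$ gives $\mathbb E\xi\le-1$ whenever $U<0$. Also, $\mathbb P(|U|1_{\Omega_f}>s)\le e^{-s}$. So $|\xi|$ is stochastically dominated by one admissible variable, uniformly in $(x,x')$.

Iterating gives a Markov chain $(x_n,x_n')=(w_{2n},w_{2n}')$, with a filtration $\mathcal F_n$ containing all the randomness used up to time $2n$. Write $U_n=U(x_n,x_n')$ and $I_n=1_{U_n<0}$. Then
$$U_{n+1}\le U_n+\xi_{n+1},\qquad\mathbb E[\xi_{n+1}|\mathcal F_n]\le-I_n.\tag{16}$$

**Step 3: the set $\{U<0\}$ is visited often.** Assume that $\|x_0\|,\|x_0'\|\le n$. Below, "with high probability" means outside an event of probability at most $r(n)$, where $r$ is an admissible rate that does not depend on $(x_0,x_0')$.

Let $\Xi_k$ be the variable of Lemma 3 for the first component in step $k$. By Lemma 9, $\sum_{k\le n}\Xi_k\le(m_*+1)n$ with high probability. By (7), this implies
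$$\sum_{k<n}\|x_k\|\le\frac{(m_*+2)n}{1-a}.$$
The same holds for $x_k'$. Put $R_1=4(m_*+2)/(1-a)$. Then, with high probability, at least $n/2$ indices $k<n$ satisfy
$$\|x_k\|+\|x_k'\|\le R_1.\tag{17}$$

If $|\ell|\le\eta$ on $[0,2T]$ and $\eta$ is small, then (3) gives $\|v_{2T}\|^2\le e^{-2\nu T}\|w_0\|^2+C\eta$. Choose an integer $T\ge1$ large and $\eta$ small. Then any pair satisfying (17) and driven by such a common path has $U<0$ at time $2T$. By (Z) and the independence of increments, such paths have probability $p_0>0$.

Our chain uses a common noise until it first enters $\{U<0\}$. Hence $\chi_k=\max(I_k,\dots,I_{k+T})$ satisfies $\mathbb E[\chi_k|\mathcal F_k]\ge p_0$ whenever (17) holds.

The variable $\chi_k$ is $\mathcal F_{k+T}$-measurable. Splitting by residues modulo $T$ writes $\sum_{k<n}(\chi_k-\mathbb E[\chi_k|\mathcal F_k])$ as a sum of $T$ martingales with bounded increments. By Azuma's inequality, $\sum_{k<n}\chi_k\ge p_0n/4$ with high probability. Moreover,
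$$\sum_{k<n}\chi_k\le(T+1)\Big(T+\sum_{k<n}I_k\Big).$$
So there is $c>0$ such that $\sum_{k<n}I_k\ge3cn$ with high probability.

**Step 4: contraction.** By (16), Lemma 9 and Step 3, $U_n\le-2cn$ with high probability. Continue after time $2n$ with a common noise. Since $\beta\ge c_0$, (8) gives, with high probability,
$$\|w_t'-w_t\|\le e^{U_n+c_0\Xi_{n+1}}\le e^{-cn}\qquad(2n\le t\le2n+2).$$
Thus, for an admissible rate $r$,
$$\mathsf d\big(P_t(x,\cdot),P_t(x',\cdot)\big)\le r(n)\quad\text{if }\|x\|,\|x'\|\le n\text{ and }2n\le t\le2n+2.\tag{18}$$

**Step 5: the invariant measure.** By (7),
$$\|w_{2n}\|\le a^n\|w_0\|+D_n,\qquad D_n=\sum_{k\le n}a^{n-k}\Xi_k.$$
Jensen's inequality gives $\mathbb E\Phi((1-a)D_n)\le\mathbb E\Phi(\Theta)$ for every convex increasing $\Phi\ge0$. So $r_1(s)=\sup_n\mathbb P(D_n>s-1)$ is an admissible rate.

In particular, (7) gives $\sup_t\mathbb E\|w_t\|<\infty$ when $w_0=0$. The smoothing in (P1) then makes $\{P_t(0,\cdot)\}_{t\ge1}$ tight. The semigroup is Feller by Lemma 2. So an invariant measure exists by the Krylov–Bogolyubov theorem.

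Let $\mu$ be any invariant measure. Starting from $\mu$ and letting $n\to\infty$ above gives $\mu(\|x\|>s)\le r_1(s)$.

Now let $t\ge4+4\nu^{-1}\log^+\|w\|$ and $n=\lfloor t/4\rfloor$. Then $a^n\|w\|\le1$. So both $P_{2n}(w,\cdot)$ and $\mu$ give mass at most $r_1(n)$ to $\{\|x\|>n\}$. Apply the Markov property at time $2n$, and (18) over the remaining time $t-2n\in[2n,2n+4)$. This gives
$$\mathsf d(P_t(w,\cdot),\mu)\le4r_1(n)+r(n)+r(n+1).$$
The right side is an admissible rate in $t$. Since the bound holds for every invariant $\mu$, the invariant measure is unique. ∎

**Proof of Theorem A.** By (M), the size $\mathfrak s(L)$ is finite. By Proposition 7, (14) holds. Apply Proposition 10. ∎

## 7. Proof of Theorem B

We use two standard consequences of $L_1^n\to L_1$ in law [Ka, Ch. 15]. First, $L^n\to L$ in law in the Skorokhod space on $[0,1]$. Second, the quantities $|b^n|+\operatorname{tr}\Sigma^n+\int(1\wedge|z|^2)\,d\Pi^n$ are bounded, and for all but countably many $\eta>0$,
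$$\Sigma^n+\int_{|z|\le\eta}z\otimes z\,d\Pi^n\longrightarrow\Sigma+\int_{|z|\le\eta}z\otimes z\,d\Pi.\tag{19}$$
With the assumption on large jumps, this gives $\mathfrak s=\sup_n\mathfrak s(L^n)<\infty$. Take $\mathcal K$ and $\varepsilon$ from Proposition 10. It suffices to prove (14) for $L^n$ when $n$ is large.

Suppose this fails. Along a subsequence, there are $x_n\to x$ in $\mathcal K$ with
$$\mathbb P(\kappa(x_n,L^n)\ge\varepsilon)\ge1/4.\tag{20}$$
By Skorokhod's representation theorem, we may assume that $L^n\to L$ almost surely. This is legitimate because, by (11) and (12), the defect depends only on the initial value, the path and the covariance.

By (19), we can choose $\eta_n\to0$ so slowly that the left side of (19), with $\eta=\eta_n$, tends to $\Sigma$. Define matrix-valued measures on $[0,1]$ by
$$\Gamma^n(dt)=\Sigma^n\,dt+\sum_{\tau:\,|\Delta L^n_\tau|\le\eta_n}\Delta L^n_\tau\otimes\Delta L_\tau^n\;\delta_\tau(dt).$$
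Then $\mathbb E\,\Gamma^n[0,t]\to t\Sigma$, and the entries of $\Gamma^n[0,t]$ have variance $O(\eta_n^2)$. After passing to a further subsequence, almost surely $\Gamma^n[0,t]\to t\Sigma$ for all rational $t\in[0,1]$. Hence $\Gamma^n\to\Sigma\,dt$ weakly.

Fix an outcome for which these convergences hold and Proposition 7 holds for $L$. We show that $\kappa(x_n,L^n)\to0$, which contradicts (20).

Superscripts $n$ refer to the data $(x_n,L^n)$. By Lemma 1 and (4), $v^n\to v$ in every $C([\delta,1];H^k)$, and $J^n_s\to J_s$ in norm, uniformly in $s$. We have
$$\kappa(x_n,L^n)=\sup\big\{\|(J_0^n)^*\phi\|:\ \phi\perp\mathcal R^n,\ \|\phi\|\le1\big\},$$
and $J_0^*$ is compact. So it is enough to show that any weak limit $\phi$ of vectors $\phi^n\perp\mathcal R^n$ with $\|\phi^n\|\le1$, along a subsequence, is zero. We check that $\phi$ satisfies (11) and (12). By the strong continuity of $J_t$,
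$$\langle\phi^n_{t_n},g_n\rangle\to\langle\phi_t,g\rangle\quad\text{whenever }t_n\to t\text{ and }g_n\to g\text{ in }H.\tag{21}$$

*Condition (11).* For each jump time $\tau\in(0,1)$ of $L$, there are $\tau_n\to\tau$ with $L^n_{\tau_n}\to L_\tau$ and $\Delta L^n_{\tau_n}\to\Delta L_\tau$. By (21), condition (11) passes to the limit.

*Condition (12).* Define $\psi^n(t)\in V$ by $\langle\psi^n(t),z\rangle=h_z^n(t)$, and define $\psi$ in the same way. Conditions (11) and (12) for $\phi^n$ give
$$|\langle\psi^n(\tau),\Delta L_\tau^n\rangle|\le C|\Delta L^n_\tau|^2,\qquad\Sigma^n\psi^n=0.$$
Therefore, for each $\delta>0$,
$$0\le\int_\delta^{1-\delta}\langle\psi^n,\Gamma^n(dt)\psi^n\rangle\le C\eta_n^2\operatorname{tr}\Gamma^n[0,1]\longrightarrow0.$$
The $\psi^n$ are uniformly bounded on $[\delta,1-\delta]$. By (21), $\psi^n(t_n)\to\psi(t)$ whenever $t_n\to t$ and $L$ is continuous at $t$. By polarisation, each entry of $\Gamma^n$ is a difference of positive measures that converge weakly to multiples of Lebesgue measure. The extended continuous mapping theorem now gives
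$$\int_\delta^{1-\delta}\langle\psi,\Sigma\psi\rangle\,dt=0.$$
Since $\delta$ is arbitrary and $\psi$ is right-continuous, (12) holds.

Thus $\phi\perp\mathcal R=H$, so $\phi=0$. ∎

## 8. Saturating sets of Fourier modes

The following fact is essentially from [HM1]. We include a proof because our definition of saturation leaves out $G_0$.

**Lemma 11.** Let $\mathcal Z\subset\mathbb Z^2\setminus\{0\}$ be finite and symmetric. Suppose that it generates $\mathbb Z^2$ and contains two vectors of different lengths. Then $\operatorname{span}\{\sin k\cdot x,\ \cos k\cdot x:k\in\mathcal Z\}$ is saturating.

*Proof.* We have
$$B(e^{ij\cdot x},e^{il\cdot x})=-\tfrac12(j^\perp\cdot l)\big(|j|^{-2}-|l|^{-2}\big)e^{i(j+l)\cdot x}.$$
Call a step $l\to l+j$, with $j\in\mathcal Z$, *allowed* if $l$ is not parallel to $j$ and $|l|\ne|j|$. Let $\mathcal A$ be the set of points reachable from $\mathcal Z$ by one or more allowed steps. It suffices to show that $\mathcal A$ contains every $k\ne0$.

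There are non-parallel $l,j\in\mathcal Z$ with $|l|>|j|$ and $l\cdot j\ge0$. Then $l+nj\in\mathcal A$ for all $n\ge1$. So $\mathcal A$ is unbounded.

For $|l|$ large, the step $l\to l+j$ is allowed unless $l$ is parallel to $j$. In that case take $j'\in\mathcal Z$ not parallel to $j$, and use the allowed steps
$$l\to l+j'\to l+j'+j\to l+j.$$
Since $\mathcal Z$ generates $\mathbb Z^2$, every sufficiently distant point of $\mathcal A$ has its four lattice neighbours in $\mathcal A$. So $\mathcal A$ contains all lattice points outside some square.

Finally, given $k\ne0$, choose $j\in\mathcal Z$ not parallel to $k$ with $k\cdot j\ge0$. Then $k+nj\in\mathcal A$ for large $n$. Each step $k+nj\to k+(n-1)j$ with $n\ge1$ is allowed, because $|k+nj|>|j|$. Hence $k\in\mathcal A$. ∎
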